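# Generic Black Hole Mergers in Vacuum: Stable Horizons and the Toroidal Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expectation that merging black holes generically pass through a toroidal phase rests on model horizons, on numerical examples, and on a classification of horizon singularities that assumes the wavefront can be perturbed freely. We prove the genericity statement for solutions of the vacuum Einstein equations. Consider a merger whose horizon is smooth at late times and encloses a trapped surface. An arbitrarily small, compactly supported change of its vacuum initial data produces a horizon with only the stable singularities listed by Siino and Koike, and this property is open. The change can be chosen to leave the remnant and the outgoing radiation exactly as they were. Every merger with such a horizon has a Cauchy slicing in which the horizon is a torus immediately before its final spherical phase, and has slices of every higher genus.

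## I. INTRODUCTION

The event horizon of an axisymmetric head-on collision is a pair of pants, with new generators entering along a one-dimensional seam [1]. Without symmetry, the seam is expected to widen into a spacelike surface of crossover points. A time slice that dips below part of this surface then cuts the horizon in a torus [2,3]. Husa and Winicour [4] exhibited this behavior in null hypersurfaces conformal to the wavefront of a triaxial ellipsoid, and concluded that a toroidal phase is generic. Their models satisfy the focusing equation, but the surrounding spacetime was not constructed.

Simulations of binaries later found a crossover surface, although no torus appeared in the slicing used for the evolution [5]. Bohn, Kidder and Teukolsky obtained tori by reslicing [6], and tori also occur in the extreme mass ratio limit [7]. Siino and Koike [8] used catastrophe theory to list the singularities of a generic horizon. Gadioux and Reall [9] proved structure theorems for horizons that are smooth at late times, and described how the singularities evolve. Their theorems allow the crossover surface to be empty.

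Gadioux and Reall also stressed that it is unclear whether the mathematical genericity assumed in Ref. [8] agrees with genericity of the spacetime metric. The known transversality theorems perturb a wavefront in a fixed spacetime [10], or perturb a metric that obeys no field equation [11]. Neither freedom is available here. The horizon is determined by the entire future of the spacetime. Vacuum perturbations cannot be confined to a small spacetime region, and they can be restricted by conservation laws along null hypersurfaces [12].

The purpose of this paper is to close that gap. Theorem 1 shows that vacuum black holes with the Siino–Koike structure are open and dense in a class that includes axisymmetric collisions. No smallness condition is placed on the background. Theorem 2 deduces the toroidal phase for every merger in this open dense set.

The method is to change the data on a late slice only *inside* the black hole, and to evolve backward. The late exterior is unaffected, so the horizon remains anchored to the same late sphere. At earlier times the perturbation is a gravitational wave that falls through the horizon. We aim it at the endpoint of a generator and compute the distortion of the light cone of that point. The distortions obtained in this way are not arbitrary, but they include the jets of all biharmonic functions on the sky. These suffice to remove every unstable singularity.

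Section II describes the horizon in terms of light cones and defines stability. Section III constructs the vacuum perturbations. The two theorems are proved in Sec. IV, and their scope is discussed in Sec. V.

## II. HORIZONS AND LIGHT CONES

### A. General properties

Let $(M,g)$ be a smooth, oriented, four-dimensional vacuum spacetime that is the maximal development of its initial data. We use standard causality theory freely [13]. Let $\Sigma_0$ and $\Sigma_1$ be an early and a late spacelike Cauchy surface. They are the levels $0$ and $1$ of a temporal function $t$, that is, a smooth time function with timelike gradient. We study the slab $0\le t\le1$, and take all fields to be defined slightly beyond it.

The exterior is $E=I^-(\mathcal I^+)$, the horizon is $\mathcal H=\partial E$, and the interior is $B=M\setminus\overline E$. Thus $J^+(B)\subset B$. Put $B_1=B\cap\Sigma_1$. We call the spacetime a *merger* if $\mathcal H\cap\Sigma_0$ is disconnected.

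Killing initial data (KIDs) are the lapse–shift pairs that generate Killing fields in the domain of dependence. They obey a linear system of ordinary differential equations along curves. On a connected domain a KID is therefore determined by its 1-jet at one point.

We make three assumptions.

* **(H1)** Near $\Sigma_1$ the horizon is a smooth null hypersurface. The cut $S=\mathcal H\cap\Sigma_1$ is a sphere, and $E\cap\Sigma_1$ is not relatively compact.
* **(H2)** No nonzero KID on $B_1$ is everywhere future causal or zero.
* **(H3)** At each point of $\mathcal H$ in the slab, some future null direction is not a generator.

Late-time smoothness is also assumed in Refs. [8,9]. It is a theorem for spacetimes that settle down to subextremal Kerr [14], and these are now known to include vacuum mergers of extreme mass ratio [15]. Since $S$ is connected, so are $B_1$ and $E\cap\Sigma_1$.

Assumption (H2) says that the interior is not stationary. It holds whenever $B_1$ contains a closed trapped surface, by the argument of Ref. [16]. Indeed, the scalar product of a Killing field with the mean curvature vector of a closed surface integrates to zero. A future causal KID must therefore vanish on a trapped surface. Its lapse is nonnegative and bounds the length of its shift, so both vanish there to second order, and the KID is zero.

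We show below that (H3) holds for every merger.

Choose a smooth function $r$ on $\Sigma_1$ that is positive in $B_1$, negative in $E$, and has $dr\ne0$ on $S$. Let $q$ be a point with $t(q)<1$, and let $\omega$ be a future null direction at $q$. Denote by $\Psi(q,\omega)$ the point where the corresponding geodesic meets $\Sigma_1$. Define

$$F(q,\omega)=r(\Psi(q,\omega)),\qquad \rho(q)=\min_\omega F(q,\omega). \tag{2.1}$$

**Lemma 1.** *To the past of $\Sigma_1$, the horizon is the set $\rho=0$. For $p\in\mathcal H$, the zeros of $F(p,\cdot)$ are the directions of the generators from $p$. At each zero, $\Psi(p,\cdot)$ is an immersion tangent to $S$.*

If $\rho(q)<0$, then $q\in E$. Conversely, if $q\in E$, the compact set $J^+(q)\cap\Sigma_1$ meets the connected set $E\cap\Sigma_1$ without containing it. Hence $\partial J^+(q)$ meets $E\cap\Sigma_1$, and $\rho(q)<0$. Finally, $\rho(q)=0$ implies $q\in J^-(S)\subset\overline E$. This proves the first claim.

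A null geodesic from $p\in\mathcal H$ to $S$ lies in $\overline E\setminus E=\mathcal H$. It is therefore a generator, and it continues in $\mathcal H$ beyond $S$. By achronality, its point on $S$ is not conjugate to $p$, so $\Psi(p,\cdot)$ is an immersion there. Its image and $S$ are both orthogonal to the generator, so they are tangent. ∎

Suppose that every null direction at a point $p$ of the slab were a generator. Then $\Psi(p,\cdot):S^2\to S$ would be a local diffeomorphism, and hence onto. Every generator would begin at $p$, and $\mathcal H\cap\Sigma_0$ would contain at most one point. Thus mergers satisfy (H3).

We need the first variation of $F$. Let $\gamma$ be the null geodesic with initial tangent $L$ at $p$, reaching $\Sigma_1$ at affine parameter $\lambda_1$. For a metric perturbation $h$, put

$$Z_h=\int_0^{\lambda_1}h(\dot\gamma,\dot\gamma)\,d\lambda . \tag{2.2}$$

Vary the metric by $h$ and the vertex by $\delta q$. The integral of $g(\dot\gamma,\dot\gamma)$ remains zero, so

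$$Z_h+2g(\dot\gamma(\lambda_1),\delta\Psi)-2g(L,\delta q)=0 .$$

This determines the component of $\delta\Psi$ normal to the image of $\Psi(p,\cdot)$ in $\Sigma_1$. The tangential component is a reparametrization of the sky. By Lemma 1, near a zero of $F(p,\cdot)$ we obtain

$$\delta F=\kappa\,\big(Z_h-2g(L,\delta q)\big)+V\cdot\partial_\omega F . \tag{2.3}$$

Here $\kappa$ is smooth, nonzero and independent of the variation, and $V$ is a vector field on the sky.

The Hessian of $F(p,\cdot)$ at a zero is proportional to the difference between the second fundamental forms of $S$ and of the light cone cut. It is degenerate exactly when $p$ is a focal point of $S$ along that generator, that is, a caustic point. Call $p$ *regular* if $F(p,\cdot)$ has just one zero and that zero is nondegenerate. This is an open condition on $p\in\mathcal H$.

Near a regular point, $\rho$ is smooth, and by Eq. (2.3) its gradient on $\mathcal H$ is null and nonzero. The generator therefore continues into the past within $\mathcal H$. Conversely, a generator continued past a nonregular point enters $I^-(S)\subset E$. The nonregular points of the slab thus form the set $\mathcal E$ of past endpoints of generators. A causal curve between two points of $\mathcal H$ is part of a generator, so

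$$J^+(p)\cap\mathcal E=\{p\}\qquad\text{for }p\in\mathcal E . \tag{2.4}$$

These facts about endpoints are well known [3,9].

Fix a large integer $\ell$. We call two black holes *close* if, on a common slab, their metrics are $C^\ell$-close on compact sets and their spheres $S$ are $C^\ell$-close. Their functions $F$ can then be taken $C^{\ell-1}$-close.

There is a $\delta>0$, valid for all nearby black holes, such that the null normals to $S$ along $\mathcal H$ neither cross nor focus for $t\ge1-\delta$. Hence $\mathcal E$ is a closed subset of the compact set

$$\mathcal H_c=\mathcal H\cap\{0\le t\le1-\delta\}\subset J^-(S)\cap J^+(\Sigma_0).$$

Condition (H3) says that $\max_\omega F>0$ on $\mathcal H_c$, so it is open.

### B. Stable horizons

Consider a zero of $F(p,\cdot)$ at which the Hessian does not vanish. Choose sky coordinates $(x,y)$ with $F_{xx}>0$. The equation $F_x=0$ defines a curve $x=x_*(y)$, which we call the *valley*. For a function $f$ on the sky, write $\hat f(y)=f(x_*(y),y)$. The valley persists when parameters are varied. Since $F_x$ vanishes on it,

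$$\delta\hat F=\widehat{\delta F}. \tag{2.5}$$

The zero has type $A_1$ if $\hat F''>0$. It has type $A_3$ if $\hat F''=0$ and $\hat F''''>0$.

Suppose that all zeros at $p$ are of these two types. They are then isolated, and so finite in number. Let $[f]\in\mathbb R^\mu$ be the list consisting of the value of $f$ at each $A_1$ zero, and of $(\hat f,\hat f',\hat f'')$ at each $A_3$ zero. Invariantly, $[f]$ is the class of the germs of $f$ modulo the ideal generated by $\partial_\omega F$. In particular $[V\cdot\partial_\omega F]=0$.

We call $p$ *stable* if all its zeros have type $A_1$ or $A_3$ and the map

$$T_pM\to\mathbb R^\mu,\qquad v\mapsto[\,v^a\,\partial F/\partial q^a\,] \tag{2.6}$$

is onto. This is the usual versality condition [17]. Regular points are stable by Eq. (2.3). We call the horizon stable if every point of $\mathcal H_c$ is stable.

**Property 1.** *A stable point has one of the six types $A_1$, $A_1^2$, $A_1^3$, $A_1^4$, $A_3$, $A_3A_1$. Near it, the horizon is diffeomorphic to the standard model of that type.*

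By the versal deformation theorem [17], near each zero there are sky coordinates, depending smoothly on $q$, in which

$$F=x^2+y^2+a_i(q)\qquad\text{or}\qquad F=x^2+y^4+a(q)y^2+b(q)y+c(q).$$

Up to an isomorphism of $\mathbb R^\mu$, the map (2.6) is the differential of the $\mu$ coefficient functions. Stability means that these functions are part of a coordinate system on $M$. Hence $\mu\le4$, and the horizon is the zero set of one of

$$\min(a_1,\dots,a_m)\ \ (m\le4),\qquad W=\min_y\,(y^4+ay^2+by+c),\qquad \min(W,a_1). \tag{2.7}$$

These are the standard models. ∎

This is the list of Siino and Koike [8]. The $A_1^2$ points form the double-crossover surface $\mathcal X_D$. It is spacelike, because $da_1$ and $da_2$ are independent null covectors.

**Property 2.** *Suppose that the zeros at $p$ have type $A_1$ or $A_3$, and that $[f_1],\dots,[f_d]$ span $\mathbb R^\mu$. Then the same holds at all nearby points of all nearby horizons, for functions $C^3$-close to the $f_j$. In particular, stability of the horizon is an open condition.*

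The new zeros lie near the old ones. Near an $A_1$ zero, strict convexity allows at most one new zero, and it has type $A_1$.

Near an $A_3$ zero, the new $\hat F$ is nonnegative and has positive fourth derivative. Its zeros have even multiplicity, and by Rolle's theorem their total multiplicity is at most four. There is therefore no zero, one $A_1$ zero, two $A_1$ zeros, or one $A_3$ zero. When there are two, replace the second value of $\hat f$ by the difference quotient of the two values.

In every case, the components of the new $[f_j]$ are close to a fixed subset of the components of the old $[f_j]$. The rank therefore remains maximal. For the last claim, take the $f_j$ to be the functions $\partial F/\partial q^a$ and use compactness of $\mathcal H_c$. ∎

**Property 3.** *A merger with a stable horizon has points of $\mathcal X_D$ in $0<t<1$.*

Suppose that there were no endpoint with $0<t<1$. Every generator through $S$ would then reach $\Sigma_0$ within $\mathcal H$. The set $\mathcal H\cap\Sigma_0$ would be a continuous image of $S$, and hence connected. So an endpoint exists.

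In each model (2.7), every endpoint is a limit of $A_1^2$ points. For $A_1^m$, set two of the $a_i$ to zero and take the others positive. For $A_3$ and $A_3A_1$, take $a<0$, $b=0$, $c=a^2/4$ and $a_1>0$. ∎

## III. VACUUM DEFORMATIONS HIDDEN IN THE BLACK HOLE

### A. Construction from late data

Let $u$ be the Cauchy data of $g$ on $\Sigma_1$. A *hidden deformation* is the development of smooth vacuum data that agree with $u$ outside a compact set $K\subset B_1$.

The region $J^+(\Sigma_1)\setminus J^+(K)$ is common to the two developments. It contains $\overline E\cap J^+(\Sigma_1)$ and carries $\mathcal I^+$, and no future causal curve enters it from $J^+(K)$. A hidden deformation therefore has the same late exterior, the same radiation at $\mathcal I^+$, and the same sphere $S$. If it is small, Cauchy stability gives a solution on the whole slab. The data on $\Sigma_0$ change only in the compact set $J^-(K)\cap\Sigma_0$.

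For the linearized theory, put

$$(Ph)_{ab}=\Box h_{ab}+2R_{acbd}h^{cd},\qquad Y[h]_b=\nabla^ah_{ab}-\tfrac12\nabla_b\operatorname{tr}h .$$

On a vacuum background,

$$2\,\delta R_{ab}=-(Ph)_{ab}+2\nabla_{(a}Y_{b)},\qquad Y[Ph]=\Box Y[h]. \tag{3.1}$$

A *hidden wave* is a smooth solution of $Ph=0$, $Y[h]=0$ whose Cauchy data on $\Sigma_1$ have compact support in $B_1$.

Let $\Phi$ be the constraint map of a slice with future unit normal $n$. We normalize it so that $\langle\xi,\Phi\rangle=\int G_{ab}\xi^an^b\,dV$ for a lapse–shift pair $\xi$. The KIDs form the kernel of the formal adjoint of $D\Phi$.

We use the local deformation theory of Corvino and Schoen [18] and of Chruściel and Delay [19], in the following form. Let $\Omega$ be a connected, relatively compact domain with smooth boundary in a smooth vacuum data set $u$. Let $\mathcal K$ be its space of KIDs, let $K\subset\Omega$ be compact, and let $\ell$ be given.

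* **(C1)** If $f$ is smooth, supported in $K$ and orthogonal to $\mathcal K$, then $D\Phi\,v=f$ has a smooth solution supported in $\overline\Omega$. It obeys $\|v\|_{C^\ell}\le C\|f\|_{C^{\ell'}}$, with $C$ and $\ell'$ independent of $f$.
* **(C2)** Let $v_1,\dots,v_d$ be smooth solutions of $D\Phi\,v=0$ supported in $K$. For small $s\in\mathbb R^d$ there is a smooth $w(s)$, supported in $\overline\Omega$, such that $u(s)=u+\sum s_jv_j+w(s)$ solves the constraints whenever $\langle\xi,\Phi(u(s))\rangle=0$ for all $\xi\in\mathcal K$. The map $s\mapsto w(s)$ is smooth into $C^\ell$, and $w=O(|s|^2)$.

Statement (C1) is the linear isomorphism theorem of those papers, with weights that decay exponentially at $\partial\Omega$. Statement (C2) is their solution of the constraints modulo the cokernel. It comes from the implicit function theorem in the weighted spaces, which also gives the dependence on $s$.

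**Lemma 2.** *Suppose that $B_1$ has no nonzero KID, and let $h_1,\dots,h_d$ be hidden waves. For any $\ell$ there is a family of hidden deformations $g_s$, jointly $C^\ell$ in $s$ and the spacetime point, with $g_0=g$ and $\partial g_s/\partial s_j|_{s=0}=h_j$.*

Along an exhaustion of $B_1$ by connected domains, the dimension of the space of KIDs is finite and nonincreasing. A large enough $\Omega$ therefore has the same KIDs as $B_1$, and contains the supports of the data of the $h_j$. Apply (C2), with a sufficiently high order of differentiability, to the linearized data $v_j$ of the $h_j$. Since $\mathcal K=0$, every $u(s)$ solves the constraints.

Take the lapse and shift on $\Sigma_1$ to be those of $g+\sum s_jh_j$. Evolve backward in the wave map gauge relative to $g$. The solution differs from $g$ only in a compact part of the slab, and depends differentiably on $s$. The linearized gauge condition is $Y=0$. Hence $\partial g_s/\partial s_j|_{s=0}$ solves $Ph=0$ with the Cauchy data of $h_j$, and equals $h_j$. ∎

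### B. Wave packets

We obtain hidden waves from geometric optics [20]. Let $\phi$ be a local solution of the eikonal equation, with $k=\nabla\phi$ future directed. Let $\Omega$ be a small ball in a slice $t=t'\le1$, with $\overline\Omega\subset B$. Suppose that the rays of $k$ through $\overline\Omega$ remain in the domain of $\phi$ throughout a thin slab containing this slice. They form a tube.

Put $\mathcal T=2\nabla_k+\Box\phi$. Let $U_0$ be a complex symmetric tensor, supported in the interior of the tube, with

$$\mathcal TU_0=0,\qquad k^a(U_0)_{ab}=0,\qquad \operatorname{tr}U_0=0 .$$

The first equation propagates the other two along the rays.

**Lemma 3.** *There are smooth amplitudes $U_1,U_2,\dots$ supported in the tube with the following property. For each $\ell$ there are an $N$ and hidden waves $h_\nu$, supported in $J^+(\overline\Omega)\cup J^-(\overline\Omega)$, such that*

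$$h_\nu=\operatorname{Re}\Big(e^{i\nu\phi}\sum_{j=0}^N(i\nu)^{-j}U_j\Big)+O(\nu^{-\ell}) \tag{3.2}$$

*in $C^\ell$ on the thin slab, as $\nu\to\infty$.*

The formal series solves $Ph=0$ if $\mathcal TU_j=-PU_{j-1}$. The coefficients in the corresponding series for $Y[h]$ are

$$(y_j)_b=k^a\big(U_j-\tfrac12g\operatorname{tr}U_j\big)_{ab}+Y[U_{j-1}]_b .$$

By Eq. (3.1), $\mathcal Ty_j=-\Box y_{j-1}$. We have $y_0=0$. Contraction with $k$ maps symmetric tensors onto covectors, and trace reversal is invertible. We can therefore choose the value of $U_j$ at $t=t'$, within the support of $U_0$, so that $y_j=0$ there. By induction, every $y_j$ vanishes in the tube.

Let $\tilde h$ be the real part of the truncated series. Then $P\tilde h$ and $Y[\tilde h]$ are $O(\nu^{m-N})$ in $C^m$, for every $m$. Let $\tilde v$ be the linearized data of $\tilde h$ at $t=t'$. By Eq. (3.1), $D\Phi\,\tilde v$ is $O(\nu^{m+1-N})$ in $C^m$. It is orthogonal to the KIDs of $\Omega$, because $\tilde v$ has compact support in $\Omega$. We remove this error by (C1).

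Keep the lapse and shift perturbations of $\tilde h$, and fix their normal derivatives by requiring $Y=0$ on the slice. Solve $Ph_\nu=0$ with the resulting data. The linearized constraints give $\nabla_nY=0$ on the slice. Since $\Box Y=0$, we have $Y=0$ everywhere. The solution is a hidden wave because $J^+(\overline\Omega)\subset B$. For large $N$, energy estimates for $h_\nu-\tilde h$ give Eq. (3.2). ∎

### C. The response of a light cone

Fix $p\in\mathcal H_c$. In an orthonormal frame at $p$, parametrize the sky by a complex coordinate $z$:

$$L(z)=\big(1+|z|^2,\ z+\bar z,\ -i(z-\bar z),\ 1-|z|^2\big),\qquad g(L(z),L(\zeta))=-2|z-\zeta|^2 . \tag{3.3}$$

By (H3), we can choose the frame so that $z=\infty$ is not a generator. The integral (2.2) becomes a function $Z_h(z)$.

**Lemma 4.** *Let $z_1,\dots,z_m$ be distinct generator directions at $p$. Let $\varphi_i$ and $\psi_i$ be arbitrary holomorphic germs at $z_i$. For any finite order, there is a hidden wave $h$ such that $Z_h$ agrees to that order with*

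$$\operatorname{Re}\big(\varphi_i(z)+\bar z\,\psi_i(z)\big)$$

*at every $z_i$.*

The finite directions $\zeta$ that are not generators form a nonempty open set. The ray from $p$ in such a direction enters $B$ immediately. It cannot enter $E$, and if it met $\mathcal H$ again, achronality would make it part of a generator.

Choose an eikonal function with $\phi(p)=0$ and $k(p)=L(\zeta)$. Put $e=\partial_\zeta L(\zeta)$. Differentiating Eq. (3.3) gives

$$g(e,L(z))=2(\bar z-\bar\zeta),\qquad g(e,k)=g(e,e)=0 .$$

We may therefore take $U_0(p)=\alpha\,e\otimes e$, for any complex $\alpha$.

We have $g(k,L(z_i))\ne0$ at $p$. Choose $t'>t(p)$ so close to $t(p)$ that $d\phi/d\lambda\neq0$ along each of the $m$ generators up to time $t'$. Let $\Omega$ be a small ball about the point where the ray $\zeta$ meets $t=t'$, and apply Lemma 3.

For $z$ near $z_i$, the ray $z$ avoids the closed set $J^+(\overline\Omega)\subset B$ between the times $t'$ and $1$. Only its initial segment contributes to Eq. (2.2). On that segment the phase is nonstationary, and the amplitudes vanish near the upper end.

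Now integrate by parts repeatedly in $\lambda$. All boundary terms come from $p$, where $\phi=0$ for every $z$. They are smooth functions of $z$, independent of $\nu$, multiplied by inverse powers of $\nu$. The remainder, with any fixed number of $z$ derivatives, is smaller than any chosen power of $1/\nu$ once enough integrations are made. Taking $\ell$ large in Lemma 3, we find

$$\nu Z_{h_\nu}(z)\ \longrightarrow\ \operatorname{Re}\frac{i\,U_0(L(z),L(z))}{g(k,L(z))}=\operatorname{Re}\Big(-2i\alpha\,\frac{\bar z-\bar\zeta}{z-\zeta}\Big), \tag{3.4}$$

with convergence of as many derivatives as we wish. This endpoint term is the familiar response of a light signal to a plane gravitational wave [21].

Let $\mathcal J$ be the complexification of the space of jets, of the given order at $z_1,\dots,z_m$, that hidden waves produce. It is a finite-dimensional vector space, and is therefore closed. By Eq. (3.4), it contains the jets of $(\bar z-\bar\zeta)/(z-\zeta)$ for an open set of $\zeta$. It also contains their derivatives with respect to $\zeta$ and $\bar\zeta$.

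The $\bar\zeta$ derivative gives $1/(z-\zeta)$, and hence also $\bar z/(z-\zeta)$. Further $\zeta$ derivatives give

$$(z-\zeta)^{-j},\qquad \bar z\,(z-\zeta)^{-j},\qquad j\ge1 .$$

The variable $1/(z-\zeta)$ is a holomorphic coordinate that takes distinct nonzero values at the $z_i$. By Hermite interpolation, polynomials in it without constant term realize arbitrary holomorphic jets at these points. Taking real parts proves the lemma. ∎

The functions in Lemma 4 are the biharmonic functions, in Goursat's form. We use two consequences. Both remain true after multiplication by the nonzero factor $\kappa$ of Eq. (2.3).

* **(R1)** *At a generator direction, the 3-jet of $Z_h$ is arbitrary.* With $z$ centered there, every monomial $z^a\bar z^b$ with $a+b\le3$ has $a\le1$ or $b\le1$.
* **(R2)** *Given finitely many generator directions and a regular curve through each, the jets of $Z_h$ along these curves are arbitrary and independent.* Along a curve $z(y)$ with $z(0)=z_i$, the function $\operatorname{Re}\big[\big((z-z_i)/z'(0)\big)^j\big]$ equals $y^j+O(y^{j+1})$.

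### D. Removal of symmetries

Lemma 2 does not apply to a symmetric collision. KIDs impose quadratic conditions on the linearized solutions that are tangent to exact ones [22]. We meet these conditions by balancing several wave packets. A related use of quadratic terms appears in obstruction-free gluing [23]. Other results on the non-genericity of KIDs are given in Ref. [24].

**Lemma 5.** *Under (H2), there are arbitrarily small hidden deformations, with a fixed compact support, for which $B_1$ has no nonzero KID.*

Let $\mathcal K\neq0$ be the space of KIDs on $B_1$. Consider the functionals $\xi\mapsto g(\xi(x),k)$ on $\mathcal K$, with $x\in B_1$ and $k$ future null. By (H2), they lie in no closed half-space of $\mathcal K^*$. Finitely many of them, labeled $(x_j,k_j)$, therefore generate $\mathcal K^*$ as a convex cone. This property is open, so we may take the $x_j$ distinct.

Apply Lemma 3 with $t'=1$, in disjoint small balls about the $x_j$, with $k(x_j)=k_j$. Choose $|U_0|^2=(U_0)_{ab}\overline{U_0}{}^{ab}$ positive at $x_j$. Let $v_j$ be the linearized data of the $j$th wave $\nu^{-1}h_\nu$, and put

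$$Q_j(\xi)=\tfrac12\langle\xi,D^2\Phi(v_j,v_j)\rangle=\int G^{(2)}_{ab}\,\xi^an^b\,dV .$$

For a transverse traceless packet $h$ of amplitude $\nu^{-1}$, the second-order Ricci tensor is

$$R^{(2)}_{ab}=\tfrac14\nabla_ah_{cd}\nabla_bh^{cd}+\tfrac12h^{cd}\nabla_a\nabla_bh_{cd}+O(\nu^{-1}).$$

Averaging over the phase gives Isaacson's formula [20]:

$$Q_j(\xi)\ \longrightarrow\ -\tfrac18\int|U_0|^2\,g(n,k)\,g(\xi,k)\,dV .$$

Take the balls small, and then fix $\nu$ large. Up to a positive factor, $Q_j$ is close to the functional $(x_j,k_j)$. Hence the $Q_j$ span $\mathcal K^*$, and $\sum\sigma_j^2Q_j=0$ for some numbers $\sigma_j>0$.

Apply (C2) on a domain that contains the balls and has the same KIDs as $B_1$. Terms linear in the perturbation are orthogonal to $\mathcal K$, and the $v_j$ have disjoint supports. The obstruction is therefore

$$\Theta(s):=\langle\,\cdot\,,\Phi(u(s))\rangle=\sum s_j^2Q_j+O(|s|^3).$$

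The map $\epsilon^{-2}\Theta(\epsilon s)$ is smooth in $(\epsilon,s)$. At $\epsilon=0$, $s=\sigma$, it vanishes and its $s$ derivative is onto. The implicit function theorem gives exact vacuum data

$$u_\epsilon=u+\epsilon\sum\sigma_jv_j+O(\epsilon^2).$$

Suppose that $u_\epsilon$ had nonzero KIDs $\xi_\epsilon$ on $B_1$ along a sequence $\epsilon\to0$. Normalize their 1-jets at one point. By the differential equations along curves, a subsequence converges locally uniformly to a nonzero $\xi\in\mathcal K$. For each $j$,

$$0=\epsilon^{-1}\langle\xi_\epsilon,D\Phi_{u_\epsilon}v_j\rangle\ \longrightarrow\ 2\sigma_jQ_j(\xi).$$

The $Q_j$ span $\mathcal K^*$, so $\xi=0$. This is a contradiction. ∎

The same normalization argument shows that the absence of KIDs is an open condition.

## IV. THE GENERIC MERGER

**Theorem 1.** *Among vacuum black holes satisfying (H1)–(H3), those with a stable horizon are open and dense. More precisely, every such black hole has a hidden deformation with a stable horizon. The change of the data on $\Sigma_0$ is smooth and compactly supported, and can be made arbitrarily small in any prescribed weighted $C^\ell$ norm.*

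Openness is Property 2. For density, first remove the KIDs by Lemma 5. We then make three further hidden deformations. In each, the support is fixed before the amplitude is chosen. Each can therefore be as small as required, and can preserve (H1), (H3), the absence of KIDs, and the open conditions already achieved. We take $\ell$ in Lemma 2 large enough for Sard's theorem.

*Step 1: zeros with vanishing Hessian.* Since $F(p,\cdot)\ge0$, the entire 3-jet of $F(p,\cdot)$ vanishes at such a zero. This gives ten equations. The pairs $(p,\omega)$ with $p\in\mathcal H_c$ that satisfy them form a compact set.

At such a pair, the 3-jet of $V\cdot\partial_\omega F$ depends only on the value of $V$ at $\omega$. It can be canceled by moving $\omega$. By Eq. (2.3) and (R1), finitely many hidden waves, together with variations of $\omega$, make the differential of the ten equations onto. The same waves work at nearby pairs. By compactness, one finite list $h_1,\dots,h_d$ works on the whole set.

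Let $g_s$ be the family given by Lemma 2. Near the compact set, and for small $s$, the ten equations define a manifold of dimension $6+d-10<d$ in the variables $(q,\omega,s)$. Its projection to $s$ has measure zero. By compactness again, every zero with vanishing Hessian for $g_s$ lies on this manifold when $s$ is small. Thus almost every small $s$ removes all such zeros.

*Step 2: the remaining zeros of type other than $A_1$ or $A_3$.* Every zero now has a valley. At a zero of neither type, nonnegativity forces

$$\hat F=\hat F'=\dots=\hat F^{(5)}=0 . \tag{4.1}$$

These zeros again form a compact set. On the valley, $V\cdot\partial_\omega F=V^y\hat F'$. At a solution of Eq. (4.1), the 5-jet of this term can be canceled by moving $y$. By Eqs. (2.3) and (2.5) and by (R2), hidden waves and variations of $y$ make the differential of these six equations onto.

Choose one finite list of waves as in Step 1. In each of finitely many charts $(q,y,s)$, the solutions of Eq. (4.1) form a manifold of dimension $5+d-6<d$. For almost every small $s$, the horizon therefore has only $A_1$ and $A_3$ zeros.

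*Step 3: surjectivity of the map (2.6).* Each $p\in\mathcal H_c$ now has finitely many generators. Apply (R2) to all their valleys at once. By Eq. (2.3), the classes $[\delta F]$ of hidden waves span $\mathbb R^\mu$. By Property 2, compactness and Lemma 2, there is one family $g_s$ for which the classes $[\partial F/\partial s_j]$ span at every point of $\mathcal H_c$, for all small $s$.

Fix such a point and parameter value, with its full list of zeros. Continue each $A_1$ zero to nearby $(q,s)$ by solving $\hat F'=0$, and record the value of $\hat F$. Continue each $A_3$ zero by solving $\hat F'''=0$, and record $(\hat F,\hat F',\hat F'')$. This defines a local map $\Lambda(q,s)$ into $\mathbb R^\mu$.

Where $\Lambda=0$, the motion of the continued points does not contribute to $d\Lambda$, because the relevant $y$ derivatives vanish. By Eq. (2.5), $d\Lambda=[\delta F]$ there. Thus $\Lambda$ is a submersion on a sufficiently small domain. By the parametric form of Sard's theorem, zero is a regular value of $\Lambda(\cdot,s)$ for almost every $s$.

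There are countably many possible lists of types. For each list, countably many of these local maps cover all configurations $(q,s,\omega_1,\dots,\omega_m)$ that occur. Choose a small $s$ outside the union of the exceptional sets. The $q$ derivative of $\Lambda$ is the map (2.6), which is therefore onto at every point. The horizon of $g_s$ is stable. ∎

We now turn to topology. The idea of cutting a hole through $\mathcal X_D$ comes from Refs. [2–4,6], and the local closing of the hole is described in Ref. [9]. To determine the genus of a whole slice, all the other endpoints must be controlled too.

We use two facts about globally hyperbolic spacetimes. A compact acausal spacelike hypersurface with boundary lies in a level set of a temporal function [25]. If $q\notin J^+(p)$, some temporal function is smaller at $q$ than at $p$ [26].

**Theorem 2.** *Consider a merger with a stable horizon, and an integer $N\ge1$. There is a foliation by smooth spacelike Cauchy surfaces, running from $\Sigma_0$ to $\Sigma_1$, in which the horizon cut is a connected closed orientable surface of genus $N$ for an interval of time. For $N=1$, the foliation can be chosen so that this toroidal phase ends at a single instant, after which every cut is a smooth sphere.*

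By Property 3, we can choose distinct points $p_1,\dots,p_N\in\mathcal X_D$ with $t>0$. Through $p_i$, take a small spacelike 3-disk that is tangent to $\mathcal X_D$ and bends quadratically to its future. A small enough disk is acausal, so it lies in the zero level of a temporal function $t_i$. The restriction of $t_i$ to $\mathcal X_D$ has a nondegenerate local maximum at $p_i$.

Choose disjoint neighborhoods $O_i\subset\mathcal X_D$ of the $p_i$, open in $\mathcal E$, with $t_i<0$ on $O_i\setminus\{p_i\}$.

Call a function *monotone* if it is nondecreasing along future causal curves. Let $q\in\mathcal E\setminus O_i$. By Eq. (2.4), some temporal function is smaller at $q$ than at $p_i$. Composing it with a smooth step gives a monotone function with values in $[0,1]$, equal to $0$ near $q$ and to $1$ near $p_i$. By compactness, a finite product of such functions vanishes on $\mathcal E\setminus O_i$. Include one more factor, a step function of $t$, that vanishes near $\Sigma_0$ and equals $1$ near $p_i$. Call the product $\chi_i$.

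Let $\theta:\mathbb R\to(0,1)$ be smooth, with $\theta'>0$. Let $\beta(t)$ be a smooth nondecreasing step, equal to $0$ for $t\le1-\delta$ and to $1$ near $t=1$. For $\epsilon>0$, put

$$f=\sum_{i=1}^N\chi_i\,\theta(t_i),\qquad T=(1-\beta)f+N\beta+\epsilon t . \tag{4.2}$$

The function $f$ is monotone, and $f<N$. Hence

$$dT=(1-\beta)\,df+\big((N-f)\beta'+\epsilon\big)\,dt$$

is positive on future causal vectors. Since $T$ is constant on $\Sigma_0$ and on $\Sigma_1$, its levels foliate the slab by spacelike Cauchy surfaces.

On $\mathcal E$, the function $f$ attains its maximum $\theta(0)$ exactly at the $p_i$, and these maxima are nondegenerate. Fix $\tau$ slightly below $\theta(0)$, and then take $\epsilon$ small. By the Morse lemma,

$$\mathcal E\cap\{T\ge\tau\}=\Delta_1\cup\dots\cup\Delta_N ,$$

where the $\Delta_i$ are disjoint closed disks in $\mathcal X_D$, bounded by regular level curves. The same holds for nearby values of $\tau$.

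Two smooth families of generators leave each $\Delta_i$, and neither has caustics. They reach $S$ in embedded disks $\Delta_i^+$ and $\Delta_i^-$. These $2N$ disks are disjoint, because a point of $S$ determines its generator and hence the endpoint of that generator.

Follow the generator through a point of $S$ into the past. It reaches the level $T=\tau$ within $\mathcal H$ exactly when the point is not in the interior of one of these disks. Two generators meet on that level exactly when they start from the same point of some $\partial\Delta_i$. The cut $\mathcal H\cap\{T=\tau\}$ is therefore homeomorphic to a sphere with $2N$ open disks removed and the boundary circles identified in pairs.

In an oriented spacetime, the two null normals of a spacelike surface induce opposite orientations on it. Each identification $\Delta_i^+\to\Delta_i^-$ therefore reverses orientation, and adds an orientable handle. The cut has genus $N$.

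For $N=1$ and small $\epsilon$, the restriction of $T$ to $\mathcal E$ attains its maximum $\tau_*$ at a single nondegenerate point. The argument above gives a torus for all $\tau$ just below $\tau_*$. For $\tau>\tau_*$, every generator has already joined the horizon, and the cut is diffeomorphic to $S$. ∎

## V. DISCUSSION

Together, the theorems establish the conclusion of Husa and Winicour for exact vacuum spacetimes. Among mergers that satisfy (H1) and enclose a trapped surface, an open dense set admits a Cauchy slicing in which the horizon passes through a torus before becoming a sphere. In particular, the one-dimensional seam of an axisymmetric collision is destroyed by arbitrarily small vacuum perturbations.

Theorem 1 also answers the genericity question of Ref. [9] in this setting. It carries the flat-space properties of Ref. [4] over to curved spacetime, including the bound of four generators at a point, whose extension was left open there. The only stable points that are both caustics and crossovers have type $A_3A_1$. They are limits of triple crossovers, and so do not occur in the ellipsoidal models.

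The results have three limitations.

1. The torus is obtained in a suitable slicing. It need not appear in a slicing fixed in advance, as the simulations of Ref. [5] illustrate. Its hole closes along a spacelike surface, which is consistent with topological censorship [2,27].
2. Density holds at the level of the initial data alone, but openness is proved for the metric together with the late sphere $S$. Openness in the initial data alone would also require continuous dependence of $S$ on those data. That is a statement about the global evolution, and it is not proved here.
3. Only the horizon to the future of $\Sigma_0$ is treated, although $\Sigma_0$ may be arbitrarily early. A horizon that is exactly the light cone of a point is excluded by (H3). This can occur in gravitational collapse, but not in a merger.

The deformations used here leave the exterior unchanged to the future of $\Sigma_1$. For every merger satisfying our assumptions, including a head-on collision, there is therefore an arbitrarily close merger that admits a toroidal phase and has exactly the same remnant and the same waveform at $\mathcal I^+$.
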